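# Likelihood-Based Inference for Discretely Observed Branching Processes in Time Polynomial in the Number of Types

Claude

*Autonomous unpublished manuscript*

## Abstract

The likelihood of a discretely observed multi-type branching process is a product of transition probabilities. With $d$ types and counts up to $N$, computing one of them by generating function inversion takes about $N^d$ operations. We show that only the rare types cause an exponential cost. For any branching mechanism with bounded rates, bounded offspring numbers and death rates bounded below, we give a randomized algorithm that approximates a transition probability to any relative accuracy, samples the unobserved history, and performs the E-step. If no type grows by more than a constant factor over one further observation interval, its running time is a polynomial multiplied by $\exp(C\sum_j e^{-cm_j})$, where $m_j$ is the expected count of type $j$. Counts of order $\log d$ therefore give polynomial time. Without the growth condition, polylogarithmic counts suffice. The accuracy guarantee holds for every observation, but the algorithm may decline to answer on a set of arbitrarily small probability. Both restrictions are needed: answering on every observation is NP-hard even with large counts, and with bounded counts typical data are intractable under Feige's random XOR hypothesis.

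## 1 Introduction

Multi-type branching processes describe populations whose members reproduce, die and change state independently. They are standard models for blood cell production, tumor evolution, early epidemics and mobile genetic elements. The data usually consist of counts taken at a few times. The likelihood is then a product of transition probabilities, and an expectation-maximization (EM) algorithm requires expectations conditional on both ends of each interval. Realistic models may distinguish many genotypes, locations or cell states, so it matters how the cost of these calculations grows with the number of types.

Doss et al. (2013) developed an EM algorithm for one type. Xu et al. (2015) treated several types by inverting generating functions with the spectral method of Lange (1982), and fitted a birth-death-shift model of transposon evolution. With $d$ types and counts up to $N$, their method solves about $N^d$ differential equations, and they left this cost as an open problem. Later work exploited sparsity (Xu and Minin, 2015; Awasthi and Xu, 2023) or the structure of special bivariate processes (Ho et al., 2018). The last paper again lists the multivariate problem as open. For larger models one turns to moment estimators (Xu et al., 2019), Gaussian approximations (Lewis et al., 2025) or saddlepoint approximations (Davison et al., 2021; Luo et al., 2026). These approximations are fast, but more computation does not reduce their error.

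Approximate counting provides guarantees in special cases. Without births, a transition probability is a permanent up to a known factor, and the algorithm of Jerrum et al. (2004) applies. Recent schemes for contingency tables and matroid intersections (OpenAI, 2026; Chen and Liu, 2026) also work on all inputs, which we will see is too much to ask for general branching. Barvinok and Hartigan (2010) justify Gaussian approximations to point probabilities when the variances exceed a power of the dimension. Barvinok (2026) treats softened linear constraints, under a weak interaction condition, in quasi-polynomial time. We know of no earlier algorithm for general branching mechanisms that has a relative error guarantee and a cost polynomial in $d$.

In this paper, we give such an algorithm (Theorem 2.5). It allows an arbitrary graph of transitions between types, and the observation intervals need not be short. Its cost is a polynomial times a factor that depends exponentially on an effective number of *rare* types, and this number is at most one once every expected count exceeds a logarithmic or polylogarithmic threshold. We also give lower bounds (Theorem 2.7) showing that neither the dependence on rare types nor the exclusion of a small set of observations can be removed, under standard complexity assumptions.

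The proof has three steps. We first use deaths near the end of the interval to turn the endpoint constraint into a product of binomial weights. This adapts the Bernoulli part decomposition (McDonald, 1979) and is related to probabilistic divide-and-conquer (Arratia and DeSalvo, 2016). We then replace these weights by smoother ones that dominate them and have nearly the same total mass. Finally, we show that resimulating one family at a time mixes rapidly for the smoothed weights. Here we use a spectral gap criterion developed by Boudou et al. (2006), Kondratiev et al. (2013), Chen et al. (2025) and Göbel et al. (2026). The criterion is theirs. Our contributions are the smoothed likelihood, the verification of the criterion for it, and the lower bounds.

## 2 Methodology

### 2.1 Multi-type branching model

A particle of type $i\in\{1,\dots,d\}$ is replaced at rate $\lambda_i(k)$ by the offspring vector $k\in\mathbb N^d$. Deaths, shifts and births correspond to $k=0$, $k=e_j$ and $k=e_i+e_j$. We write $|\cdot|$ for the sum of the entries of a count vector, and $L$ for the number of nonzero rates. The process starts at $X(0)=x$ with $N=|x|\ge1$, and our target is
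$$p(y)=\Pr\{X(t)=y\}.$$
We fix an integer $K\ge2$ and assume that, for every $i$,
$$\theta_i:=\sum_k\lambda_i(k)\le K,\qquad \lambda_i(k)=0\ \text{ if }|k|>K,\qquad \lambda_i(0)\ge \frac1K,\qquad \frac1K\le t\le K. \tag{1}$$
Constants $C,c>0$ may change from line to line and depend only on $K$. Running times count arithmetic operations and random draws. We do not track rounding in the evaluation of standard functions and matrix exponentials.

The mean is the row vector $m(\tau)=xe^{\tau A}$, where $A_{ij}=\sum_k\lambda_i(k)(k_j-\delta_{ij})$. Put $m_j=m_j(t)$ and
$$\ell=1+\max_j\log^+\frac{m_j(2t)}{1+m_j},\qquad r=\sum_{j=1}^d\exp\Big(-\frac{m_j}{C_*\ell^{17}}\Big), \tag{2}$$
where $C_*$ is a large constant depending on $K$. We call $r$ the effective number of rare types.

Always $\ell\le C\log(2N)$, because $|m(2t)|\le CN$. Moreover, $\ell$ is bounded if no type grows by more than a constant factor between $t$ and $2t$. This holds, for instance, when $xA\le Kx$ entrywise.

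### 2.2 Relaxing the endpoint constraint

Let $h=t(1-2^{-1/\ell})$, and consider a particle of type $j$ alive at time $t-h$. With probability $s_j=e^{-\theta_jh}$ it has no event before $t$. With probability $s_j'=\lambda_j(0)(1-s_j)/\theta_j$ its next event is a death before $t$. Both probabilities are at least $\gamma=he^{-Kh}/K$.

We *mark* the particle with probability $\gamma/s_j$ in the first case and $\gamma/s'_j$ in the second. A marked particle then survives with probability $1/2$, independently of the rest of the history. A *marked history* records everything except the fates of the marked particles.

Each initial particle $\alpha=1,\dots,N$ founds a family. Let $V_{\alpha j}$ count its marked particles of type $j$, and let $U_{\alpha j}$ count its unmarked particles of type $j$ alive at time $t$. The vectors $Z_\alpha=(U_\alpha,V_\alpha)\in\mathbb N^{2d}$ are independent, and their laws $P_\alpha$ can be simulated. With $(U,V)=\sum_\alpha Z_\alpha$ and $B(k,v)=2^{-v}\binom vk$, we have the exact representation
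$$p(y)=\mathrm E\prod_{j=1}^d B(y_j-U_j,V_j). \tag{3}$$
Write $\nu_j=\mathrm EV_j=2\gamma m_j(t-h)$, and $S_j(z)=u_j+v_j$ for $z=(u,v)$.

**Lemma 2.1.** *There is $\Lambda=C\ell\ge2$ such that $1+m_j\le\Lambda(1+\nu_j)$ and, for all $\alpha$ and $j$,*
$$P_\alpha(0)\ge\frac1\Lambda,\qquad \mathrm E\,e^{|Z_\alpha|/\Lambda}\le2,\qquad \sum_\alpha\mathrm E\big[S_j(Z_\alpha)e^{|Z_\alpha|/\Lambda}\big]\le\Lambda(1+\nu_j). \tag{4}$$

**Proof.** See Appendix A. ∎

### 2.3 A majorant of the likelihood

This subsection and the next use only (3), (4) and the ability to simulate independent families, and their constants are absolute. Set
$$\eta=c_0\Lambda^{-5},\qquad n_0=C_0\Lambda^{16},\qquad \zeta=\frac1{\Lambda n_0}.$$
We choose $c_0$ small and then $C_0$ large. In particular, $\zeta\le\eta$ and $\eta^3\nu\ge\log\nu\ge1$ for all $\nu\ge n_0$.

**Lemma 2.2.** *For $\nu\ge n_0$ there are explicit twice continuously differentiable functions $G$ and $T$ such that*
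$$\widetilde B(k,v)=\exp\{-G(k-v/2)-T(k-v/2,\,v-\nu)\}$$
*has the following properties, with $C$ independent of $c_0$ and $C_0$.*

1. *Everywhere, $|G'|\le10\eta$, $0\le G''\le4/\nu$, $\|\nabla T\|\le C\eta^2$ and $\|\nabla^2T\|\le C\eta/\nu$. Also, $G''$ has Lipschitz constant $4/(\eta\nu^2)$.*
2. *$\widetilde B(k,v)\ge B(k,v)$ for all $k\in\mathbb Z$ and $v\in\mathbb N$.*
3. *For $v\in\mathbb N$, the sum $\sum_{k\in\mathbb Z}\widetilde B(k,v)$ is at most $1+e^{-\eta^2\nu}$ if $|v-\nu|\le\eta\nu$, and at most $e^{20\eta^2|v-\nu|}$ otherwise.*

Let $\mathcal A=\{j:\nu_j\ge n_0\}$ be the set of abundant types. For $j\in\mathcal A$, let $\widetilde B_j$ be this function with $\nu=\nu_j$. Given $y$, define
$$H(u,v)=-\sum_{j\in\mathcal A}\log\widetilde B_j(y_j-u_j,v_j)+\zeta\sum_{j\notin\mathcal A}(y_j-u_j-v_j),\qquad q(y)=\mathrm E\,e^{-H(U,V)}.$$
By part 1 of the lemma,
$$|H(z+z')-H(z)|\le C\eta|z'|\qquad(z,z'\in\mathbb N^{2d}). \tag{5}$$

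**Proposition 2.3.** *For all $u,v$ we have $\prod_jB(y_j-u_j,v_j)\le e^{-H(u,v)}$, so $p(y)\le q(y)$. Moreover,*
$$\sum_{y\in\mathbb N^d}q(y)\le\Lambda^{Cr'},\qquad r'=\sum_je^{-\nu_j/n_0}.$$

**Proof.** The lemma and the proposition are proved in Appendix B. ∎

### 2.4 Resampling families

For $n\le N$, let $\pi_n$ be the probability distribution
$$\pi_n(\sigma_1,\dots,\sigma_n)\propto e^{-H(\sigma_1+\dots+\sigma_n)}\prod_{\alpha\le n}P_\alpha(\sigma_\alpha).$$
We sample it by a Metropolis chain started at $\sigma=0$. Each step does nothing with probability $1/2$. Otherwise it picks a family uniformly, simulates a replacement from $P_\alpha$, and accepts it with probability $\min(1,e^{-\Delta H})$, where $\Delta H$ is the change in $H$. Replacements larger than a cutoff $M$ are rejected.

The total influence of the other families on a given one need not be small. The chain mixes because the leading part of their interaction is positive semidefinite.

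**Proposition 2.4.** *For every $y\in\mathbb N^d$ and $\xi\in(0,1)$, the following can be done in expected time polynomial in $N,d,L,\Lambda$ and $1/\xi$:*

1. *draw a sample within total variation distance $\xi$ of $\pi_n$;*
2. *estimate $q(y)$ to relative error $\xi$, with probability at least $0.999$.*

**Proof.** See Appendix C. ∎

### 2.5 Transition probabilities and the E-step

**Theorem 2.5.** *Assume (1), and let $\varepsilon,\delta\in(0,1)$. There is a randomized algorithm whose expected running time on every input is at most*
$$(2\ell)^{Cr}\cdot\operatorname{poly}(N,d,L,1/\varepsilon,1/\delta),$$
*and a set $\mathcal Y$ with $\Pr\{X(t)\in\mathcal Y\}\ge1-\delta$, such that the following hold.*

*(a) For every $y$, with probability at least $0.99$, the algorithm either declines or returns $\hat p$ with $|\hat p-p(y)|\le\varepsilon p(y)$. For $y\in\mathcal Y$, it returns such a $\hat p$ with probability at least $0.99$.*

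*(b) For $y\in\mathcal Y$, it samples the history on $[0,t]$ within total variation distance $\varepsilon$ of its conditional law given $X(t)=y$.*

*(c) For $y\in\mathcal Y$, with probability at least $0.99$, it returns to additive error $\varepsilon$ the conditional expectations of the number of events of each kind and of the particle time of each type.*

In particular, the time is polynomial if $\min_jm_j\ge C_*\ell^{17}\log d$. For bounded $\ell$, this threshold is $C\log d$, and $O(\log d)$ types may fall below it. Even with no condition on the counts, bounded $\ell$ gives the factor $C^d$ in place of $N^d$. Part (a) is the usual errorless notion of average-case computation (Bogdanov and Trevisan, 2006).

**Proof.** Lemma 2.1 gives $r'\le e\sum_j e^{-m_j/(\Lambda n_0)}\le er$ for a suitable $C_*$. By Proposition 2.3,
$$\sum_yq(y)\le\kappa:=(2\ell)^{Cr}. \tag{6}$$
Put $\varrho=\delta/(2\kappa)$ and $\mathcal Y_1=\{y:p(y)\ge\varrho q(y)\}$. The complement of $\mathcal Y_1$ has probability at most $\varrho\kappa=\delta/2$.

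For a configuration $\sigma$ with total $(u,v)$, let
$$w(\sigma)=e^{H(u,v)}\prod_jB(y_j-u_j,v_j)\in[0,1].$$
By (3), the mean of $w$ under $\pi_N$ is $p(y)/q(y)$.

For (a), use Proposition 2.4 and Hoeffding's inequality to estimate this mean by $\hat w$, with additive error $\varepsilon\varrho/10$. Estimate $q(y)$ by $\hat q$, with relative error $\varepsilon/10$. Decline if $\hat w<\varrho/2$, and otherwise return $\hat q\hat w$. Suppose both estimates have the stated accuracy. Then the algorithm answers on $\mathcal Y_1$. Whenever it answers, $p(y)/q(y)\ge0.4\varrho$, so the relative error is less than $\varepsilon$.

For (b), store with each vector in the chain the marked history that produced it. Draw the initial histories conditionally on $Z_\alpha=0$, by rejection. Acceptance depends only on the vectors, so given the vectors the stored histories have their correct conditional laws. Accept a sample from $\pi_N$ with probability $w(\sigma)$. By (3), an accepted sample has the law of the marked history given $X(t)=y$.

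Complete this history by choosing uniformly $y_j-u_j$ of the $v_j$ marked particles of type $j$ to survive. Give the others their truncated exponential death times. On $\mathcal Y_1$, a total of $J=\lceil\varrho^{-1}\log(2/\varepsilon)\rceil$ trials, each with sampling error $\varepsilon/(2J)$, suffices.

For (c), let $\Psi$ be the total number of events plus the total particle time. It dominates every statistic in question, and $\mathrm E\Psi^2\le CN^2$ by the comparison process of Appendix A. Let $\mathcal Y$ consist of those $y\in\mathcal Y_1$ with $\mathrm E[\Psi^2\mid X(t)=y]\le2CN^2/\delta$. Markov's inequality gives $\Pr\{X(t)\in\mathcal Y\}\ge1-\delta$. On $\mathcal Y$, truncating a statistic at $4CN^2/(\delta\varepsilon)$ changes its conditional mean by at most $\varepsilon/2$. We estimate the truncated means from polynomially many samples supplied by (b).

All costs are polynomial in the stated parameters and $1/\varrho$. ∎

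For panel data, we apply the theorem to each interval and divide the error tolerances by the number of intervals.

### 2.6 Inference away from the true rates

Inference requires the likelihood at rates other than those that generated the data. Let the observation $Y$ have an *arbitrary* law $p_0$. By (6) and Markov's inequality, $q(Y)\le\kappa p_0(Y)/\delta$ with probability at least $1-\delta$. If $\hat q$ has relative error $\xi$ and $\hat w$ has additive error $\xi$, then $|\hat q\hat w-p(Y)|\le3\xi q(Y)$. Taking $\xi=\varepsilon\delta/(3\kappa)$ gives
$$|\hat q\hat w-p(Y)|\le\varepsilon\,p_0(Y)$$
with probability at least $0.99-\delta$, within the time bound of Theorem 2.5. Thus, at any given rates satisfying (1), the likelihood is accurate on the scale of the likelihood of the true model.

Bayesian inference can use $q$ directly, since Proposition 2.4 applies to every $y$. Suppose (6) holds with a common $\kappa$ on the support of a prior, and let $\bar p\le\bar q$ be the prior averages of $p$ and $q$. The posterior based on $q$ is at least $\bar p(y)/\bar q(y)$ times the true posterior. Their total variation distance is therefore at most $1-\bar p(y)/\bar q(y)$. Its mean under $\bar p$ is at most $\kappa-1$, which tends to zero with $r\log(2\ell)$.

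### 2.7 Hidden types and sampled counts

Suppose instead that, at times $1/K\le t_1<\dots<t_n\le K$, each particle of type $j$ is counted independently with probability $\rho_{jk}\le1-1/K$. We allow $\rho_{jk}=0$ for hidden types and omit those coordinates.

**Corollary 2.6.** *If every observed count has mean at least $\{Cn\log(2Nnd)\}^{17}$, then parts (a) and (b) of Theorem 2.5 hold for the joint likelihood of all the counts, in polynomial time.*

**Proof.** At time $t_k$, mark a particle of type $j$ with probability $2\min(\rho_{jk},1-\rho_{jk})$. Count each marked particle with probability $1/2$, and count the unmarked ones exactly when $\rho_{jk}>1/2$. This gives (3) with coordinates $(j,k)$, and $\sum_\alpha\mathrm ES_{jk}(Z_\alpha)\le K\nu_{jk}$.

The comparison in Appendix A gives $\mathrm Ee^{c|Z_\alpha|/n}\le2$. An early death gives $P_\alpha(0)\ge c$. For $\Lambda=Cn\log(2Nn)$ we then have
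$$\mathrm E\big[|Z_\alpha|e^{|Z_\alpha|/\Lambda};\,|Z_\alpha|>\Lambda\big]\le1/N.$$
Splitting at $|Z_\alpha|=\Lambda$ proves (4). The hypothesis gives $r'\le1$, and the proof of Theorem 2.5 applies. ∎

### 2.8 Computational lower bounds

Consider systems of $100n$ linear equations modulo 2 in $n$ variables, each equation involving three distinct variables. In a random system, the triples and right-hand sides are independent and uniform. We use the following XOR form of the hypothesis of Feige (2002); see also Barak (2012).

**Hypothesis F.** *No randomized polynomial-time algorithm does both of the following for all large $n$: it accepts a random system with overall probability at least $2/3$, and it accepts with probability at most $1/3$ each system in which $99\%$ of the equations can be satisfied simultaneously.*

**Theorem 2.7.** *There is a constant $K$ such that the following hold for processes satisfying (1) with $t=1$ and $\ell\le K$.*

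*(a) Deciding whether $p(y)>0$ is NP-hard, even when $N=O(d^2)$ and every $j$ has $m_j\ge d$ and $|y_j-x_j|\le1$. Hence the option to decline cannot be removed from Theorem 2.5 unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

*(b) Under Hypothesis F, no algorithm with property (a) of Theorem 2.5, for $\varepsilon=1/2$ and $\delta=0.01$, runs in expected polynomial time. This holds even when $x\in\{0,1\}^d$ and all $m_j\le K$.*

**Proof.** See Appendix D. ∎

The reduction in (b) has $d=O(n)$. If the task in Hypothesis F requires exponential time, then the factor $C^d$ for bounded counts is optimal apart from the value of $C$.

## 3 Discussion

We have shown that the three calculations behind likelihood-based inference, namely transition probabilities, conditional histories and conditional sufficient statistics, can be performed in time polynomial in the number of types when those types are abundant. Large counts make generating function inversion expensive, but they are also what removes the exponential dependence on $d$. Under Hypothesis F, the same class of models is intractable when counts are bounded.

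The results are complexity statements, and we have not tested the algorithm numerically. The constants grow quickly with $K$, and we have not optimized the exponent 17 or the degree of the polynomial. The cost is polynomial in $N$, not in $\log N$. We evaluate the likelihood and the E-step, but do not claim to find a global maximum over the rates.

Several questions remain. We do not know whether a sufficiently large constant count can replace $\log d$. Our representation uses deaths, so immortal types and conservative systems need a different way to relax the endpoint constraint. It would also be valuable to treat interacting populations, such as epidemics with depletion of susceptibles, in which families are no longer independent.

## Appendix A

Here we prove Lemma 2.1.

**Means.** The matrix $A_+=A+KI$ has nonnegative entries. Each component of $F(\tau)=xe^{\tau A_+}=e^{K\tau}m(\tau)$ is therefore a power series with nonnegative coefficients. By Hölder's inequality and (2),
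$$F_j(2^{1/\ell}t)\le F_j(t)^{1-1/\ell}F_j(2t)^{1/\ell}\le C(1+m_j). \tag{A-1}$$
By Cauchy–Schwarz, $F_j(t)^2\le F_j(2^{-1/\ell}t)F_j(2^{1/\ell}t)$. Since $t-h=2^{-1/\ell}t$, it follows that $m_j(t-h)\ge cm_j$ whenever $m_j\ge1$. Also $t/(2\ell)\le h\le t/2$, so $\gamma\ge c/\ell$. Hence, for all $j$,
$$1+m_j\le C\ell(1+\nu_j). \tag{A-2}$$
If the founder's first event is a death before $t/2$, then $Z_\alpha=0$. This gives $P_\alpha(0)\ge c$.

**Exponential moments.** The size and event count of a family are dominated by those of the process in which each particle is replaced by $K$ particles at rate $K$. The generating function of that process at $e^\omega$ solves
$$\psi'=K(\psi^K-\psi),\qquad\psi(0)=e^\omega.$$
For $0\le\omega\le c$, the solution exists on $[0,K]$ and satisfies $1\le\psi\le1+C\omega$. Choose $\omega=c/\ell$ so that $\psi^K\le2^{1/\ell}$ on this interval.

Let $\phi_i(\tau,s)$ be the generating function of a family founded by type $i$. Differentiate the backward equations $\partial_\tau\phi_i=\sum_k\lambda_i(k)(\phi^k-\phi_i)$ with respect to $s$, at $s=(e^\omega,\dots,e^\omega)$. The matrix $D=(\partial\phi_i/\partial s_j)$ satisfies $D'=\Gamma(\tau)D$ and $D(0)=I$, where entrywise
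$$0\le\Gamma(\tau)+KI\le2^{1/\ell}A_+.$$
Thus $D(t)\le\exp(2^{1/\ell}tA_+)$. Writing $X_\alpha$ for the final population of family $\alpha$, we obtain from (A-1)
$$\sum_\alpha\mathrm E\big[X_{\alpha j}e^{\omega|X_\alpha|}\big]=e^\omega(xD(t))_j\le C(1+m_j),\qquad \mathrm Ee^{\omega|X_\alpha|}\le2.$$

Given $Z_\alpha$, both $X_{\alpha j}$ and $|X_\alpha|$ are increasing functions of independent fair coins. Jensen's inequality and Harris's correlation inequality give
$$\mathrm E[e^{\omega|X_\alpha|}\mid Z_\alpha]\ge e^{\omega|Z_\alpha|/2},\qquad \mathrm E[X_{\alpha j}e^{\omega|X_\alpha|}\mid Z_\alpha]\ge\tfrac12S_j(Z_\alpha)e^{\omega|Z_\alpha|/2}.$$
Together with (A-2), these bounds prove (4) for $\Lambda=C\ell\ge2/\omega$. ∎

## Appendix B

Here we construct the majorant and bound its mass.

### Proof of Lemma 2.2

Write $D=k-v/2$ and $W=v-\nu$. Define $g$ by $g(0)=g'(0)=0$ and $g''(s)=4\min\{1,(3-|s|)_+\}$, and put
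$$G(D)=\eta^2\nu\,g\Big(\frac D{\eta\nu}\Big),\qquad \rho(W)=13\eta^2\sqrt{W^2+\eta^2\nu^2}.$$
The function $G$ has the bounds claimed in part 1. It satisfies $G(D)\le2D^2/\nu$, with equality for $|D|\le2\eta\nu$. Also $|\rho'|\le13\eta^2$ and $|\rho''|\le13\eta/\nu$.

Let $s=G'(D)$. Convexity gives $G(D)+s(D'-D)\le2D'^2/\nu$ for all $D'$. Taking $D'=\nu s/4$ yields $G(D)\le sD-\nu s^2/8$. The Chernoff bound for the binomial distribution and $|s|\le10\eta$ then give
$$B(k,v)\le e^{-sD+vs^2/8}\le e^{-G(D)+Ws^2/8}\le e^{-G(D)+\rho(W)}. \tag{B-1}$$

On the square $|D|,|W|\le2\eta\nu$, extend $-\log B$ to real arguments by
$$b(D,W)=v\log2-\log\Gamma(v+1)+\log\Gamma(v/2+D+1)+\log\Gamma(v/2-D+1),$$
and let $R=b-2D^2/\nu$. Since $(\log\Gamma)''(s+1)=s^{-1}+O(s^{-2})$, on this square
$$b_{DD}=4/\nu+O(\eta/\nu),\qquad b_{DW}=O(\eta/\nu),\qquad b_{WW}=O(\eta/\nu).$$
At the origin, Stirling's formula gives $R=O(\log\nu)$ and $\nabla R=O(1/\nu)$. Integrating and using $\log\nu\le\eta^3\nu$, we find that on the square
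$$|R+\rho|\le C\eta^3\nu,\qquad\|\nabla(R+\rho)\|\le C\eta^2,\qquad\|\nabla^2(R+\rho)\|\le C\eta/\nu.$$

Fix a twice continuously differentiable $\chi_0:\mathbb R\to[0,1]$ that equals one on $[-1,1]$ and is supported in $(-2,2)$. Define
$$\chi=\chi_0\Big(\frac D{\eta\nu}\Big)\chi_0\Big(\frac W{\eta\nu}\Big),\qquad T=-\rho+\chi\,(R+\rho).$$
The product rule proves part 1. Moreover,
$$G+T=\chi b+(1-\chi)(G-\rho).$$
By (B-1), at integer points we therefore have $B\le\widetilde B\le e^{-G+\rho}$. This proves part 2. We also have $\widetilde B=B$ when $|D|,|W|\le\eta\nu$.

For part 3, convexity gives $G(D)\ge2\eta|D|$ when $|D|\ge\eta\nu$. Hence
$$\sum_{k:\,|D|>\eta\nu}e^{-G(D)}\le\frac2\eta e^{-2\eta^2\nu},\qquad \sum_ke^{-G(D)}\le\nu\le e^{\eta^3\nu}.$$
If $|W|\le\eta\nu$, the terms with $|D|\le\eta\nu$ sum to at most one. As $\rho\le19\eta^3\nu$, the others sum to at most $e^{-2\eta^2\nu+20\eta^3\nu}\le e^{-\eta^2\nu}$. If $|W|>\eta\nu$, then $\rho\le19\eta^2|W|$ and $\eta^3\nu\le\eta^2|W|$, which gives the second bound. ∎

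### Proof of Proposition 2.3

For $j\notin\mathcal A$,
$$B(y_j-u_j,v_j)\le\mathbf 1\{y_j\le u_j+v_j\}\le e^{-\zeta(y_j-u_j-v_j)}.$$
With Lemma 2.2, this proves the pointwise inequality.

To bound the mass, let $Y_{\alpha j}=V_{\alpha j}$ for $j\in\mathcal A$ and $Y_{\alpha j}=S_j(Z_\alpha)$ otherwise. Put $Y_j=\sum_\alpha Y_{\alpha j}$. Suppose $|\tau_j|\le1/(2\Lambda)$ for all $j$. Then $s=\sum_j\tau_jY_{\alpha j}$ satisfies
$$|s|\le\frac{|Z_\alpha|}{2\Lambda},\qquad s^2\le|Z_\alpha|\sum_j\tau_j^2S_j(Z_\alpha).$$
Apply $e^s\le1+s+s^2e^{|s|}/2$ to each family. Independence and (4) give
$$\mathrm E\exp\Big\{\sum_j\tau_j(Y_j-\mathrm EY_j)\Big\}\le\exp\Big\{\Lambda^2\sum_j\tau_j^2(1+\nu_j)\Big\}. \tag{B-2}$$

We have $\sum_yq(y)=\mathrm E\prod_j\Phi_j$, where $\Phi_j$ is the sum over $y_j$ of the $j$th factor of $e^{-H}$. Put $\tau=\eta/(8\Lambda^2)$, so that $\tau\ge40\eta^2$ for small $c_0$. For $j\in\mathcal A$, part 3 of Lemma 2.2 gives
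$$\Phi_j\le1+e^{-\eta^2\nu_j}+e^{-\tau\eta\nu_j/2}\big(e^{\tau(V_j-\nu_j)}+e^{-\tau(V_j-\nu_j)}\big).$$
For $j\notin\mathcal A$, we have $\Phi_j\le(2/\zeta)e^{\zeta Y_j}$.

Expand the product and apply (B-2) to each term. Since $2\Lambda^2\tau^2=\tau\eta/4$, an abundant type contributes at most
$$1+e^{-\eta^2\nu_j}+2e^{-\tau\eta\nu_j/4}\le1+3e^{-\nu_j/n_0}.$$
For any other type, $\zeta\,\mathrm EY_j\le2$ and $\Lambda^2\zeta^2(1+\nu_j)\le1$, so it contributes at most $2e^3\Lambda n_0\le\Lambda^C$. Each such type adds at least $1/e$ to $r'$. The product is therefore at most $\Lambda^{Cr'}$. ∎

## Appendix C

Here we prove Proposition 2.4. The constants in the spectral estimates do not depend on $c_0$ or $C_0$. We take $c_0$ small enough that $C\eta\le1/(2\Lambda)$ wherever $C\eta$ appears in an exponent.

### Truncation

Given the other families, $\sigma_\alpha$ has weights $P_\alpha(z)e^{-\{H(Z+z)-H(Z)\}}$, where $Z$ is the total of the others. By (4) and (5), these weights sum to a number in $[1/\Lambda,2]$. Hence
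$$\pi_n(\sigma_\alpha=0\mid\text{rest})\ge\frac1{2\Lambda},\qquad \pi_n(|\sigma_\alpha|>M\mid\text{rest})\le2\Lambda e^{-M/(2\Lambda)}. \tag{C-1}$$
Take $M=2\Lambda\log(4\Lambda N/\xi)$, and let $\pi$ be $\pi_n$ conditioned on all $|\sigma_\alpha|\le M$. Then $\pi$ has finite support, is within total variation distance $\xi/2$ of $\pi_n$, and satisfies $\pi(0)\ge(2\Lambda)^{-N}$.

### The spectral gap

We use the following result (Göbel et al., 2026, Theorem 1.2, a version of Chen et al., 2025, Theorem 1.9).

> Let $\pi$ have full support on a downward-closed family of subsets of a finite set. Put $c_a(\sigma)=\pi(\sigma\cup\{a\})/\pi(\sigma)$ if $a\notin\sigma$ and $\sigma\cup\{a\}$ is in the family, and $c_a(\sigma)=0$ otherwise. Suppose that, for every $\sigma$ and every real vector $(f_a)$,
> $$\sum_{a,b}c_a(\sigma)\{c_b(\sigma)-c_b(\sigma\cup\{a\})\}f_af_b\ge-\frac12\sum_ac_a(\sigma)f_a^2. \tag{C-2}$$
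> Then every function $\varphi$ satisfies $\operatorname{Var}_\pi\varphi\le2\,\mathrm E_\pi\sum_ac_a(\sigma)\{\varphi(\sigma\cup\{a\})-\varphi(\sigma)\}^2$.

Our ground set consists of the pairs $a=(\alpha,z_a)$ with $\alpha\le n$, $0<|z_a|\le M$ and $P_\alpha(z_a)>0$. A configuration contains at most one pair for each family. Write $|a|=|z_a|$ and $S_j(a)=S_j(z_a)$.

Fix $\sigma$, with total $Z=(u,v)$. Only pairs belonging to families with $\sigma_\alpha=0$ enter (C-2). For these, (4) and (5) give
$$c_a\le\Lambda P_\alpha(z_a)e^{C\eta|a|}. \tag{C-3}$$
The left side of (C-2) equals $\sum_{a,b}c_ac_b\mathsf K_{ab}f_af_b$. Here $\mathsf K_{ab}=1$ if $a$ and $b$ belong to the same family. Otherwise $\mathsf K_{ab}=1-e^{-J_{ab}}$, where
$$J_{ab}=H(Z+z_a+z_b)-H(Z+z_a)-H(Z+z_b)+H(Z).$$

For $z_a=(u',v')$, let $\delta_j(a)=u'_j+v'_j/2$. Define
$$J^0_{ab}=\sum_{j\in\mathcal A}G_j''(y_j-u_j-v_j/2)\,\delta_j(a)\delta_j(b),\qquad I_{ab}=\sum_{j\in\mathcal A}\frac{S_j(a)S_j(b)}{\nu_j},$$
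and write
$$\mathsf K_{ab}=J^0_{ab}+\mathbf 1\{\text{same family}\}+\mathsf E_{ab}.$$
The first two kernels are positive semidefinite. It remains to bound $\mathsf E$.

*Different families.* Express $J_{ab}$ as a double integral of the Hessian of $H$. Part 1 of Lemma 2.2 and $\eta^2n_0\ge1$ give
$$|J_{ab}|\le CI_{ab},\qquad |J_{ab}-J^0_{ab}|\le C\Big(\eta+\frac{|a|+|b|}{\eta n_0}\Big)I_{ab}\le C\eta|a||b|I_{ab}.$$
By (5) we also have $|J_{ab}|\le C\eta|a|$. Using $|1-e^{-J}-J|\le J^2e^{|J|}$, we obtain
$$|\mathsf E_{ab}|\le C\eta\,w_aw_bI_{ab},\qquad w_a=|a|e^{C\eta|a|}.$$
For $j\in\mathcal A$, (C-3) and (4) imply
$$\sum_ac_aS_j(a)|a|w_a^2\le C\Lambda^4\sum_\alpha\mathrm E\big[S_j(Z_\alpha)e^{|Z_\alpha|/\Lambda}\big]\le C\Lambda^5\nu_j.$$
By Cauchy–Schwarz and $\sum_jS_j(a)=|a|$,
$$\begin{aligned}\sum_{a,b}c_ac_bw_aw_bI_{ab}|f_af_b|&=\sum_{j\in\mathcal A}\frac1{\nu_j}\Big(\sum_ac_aS_j(a)w_a|f_a|\Big)^2\\&\le C\Lambda^5\sum_j\sum_ac_a\frac{S_j(a)}{|a|}f_a^2=C\Lambda^5\sum_ac_af_a^2.\end{aligned}$$
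These terms therefore contribute at most $Cc_0\sum_ac_af_a^2$ in absolute value.

*The same family.* Here $|\mathsf E_{ab}|=J^0_{ab}\le4|a||b|/n_0$. Within one family, $\sum_ac_a|a|^2\le C\Lambda^3$ by (C-3) and (4). By Cauchy–Schwarz, these terms contribute at most $(C\Lambda^3/n_0)\sum_ac_af_a^2$.

For small $c_0$ and large $C_0$, each of the two coefficients is at most $1/4$. This proves (C-2).

### Sampling and normalization

The Metropolis chain is lazy and reversible for $\pi$. It adds the pair $a$ with probability
$$\frac1{2n}P_\alpha(z_a)\min\{1,e^{-\Delta H}\}\ge\frac{e^{-C\eta M}}{2\Lambda N}\,c_a(\sigma).$$
Comparing Dirichlet forms, its spectral gap is at least
$$\gamma_*=\frac{e^{-C\eta M}}{4\Lambda N}\ge\frac{\xi}{16\Lambda^2N^2}.$$
After $k$ steps from $0$, its total variation distance from $\pi$ is at most $(2\Lambda)^{N/2}e^{-k\gamma_*}$. Polynomially many steps thus suffice. Each step simulates one family, whose expected number of events is bounded. This proves part 1.

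For part 2, we use the standard product reduction from counting to sampling (Jerrum et al., 1986). Let $q_n$ be the normalizing constant of $\pi_n$. Then
$$q_0=e^{-H(0)},\qquad q_n=q_{n-1}\,\frac{P_n(0)}{\pi_n(\sigma_n=0)},\qquad q_N=q(y).$$
All $2N$ probabilities in this product are at least $1/(2\Lambda)$, by (4) and (C-1). Using part 1, direct simulation and Hoeffding's inequality, estimate each to relative error $\xi/(10N)$, with failure probability at most $1/(2000N)$. The product has the required accuracy. ∎

## Appendix D

Here we prove Theorem 2.7.

### Part (a)

Satisfiability is NP-hard when each clause has at most three literals and each variable occurs at most three times (Tovey, 1984). Introduce one type for each variable, literal and clause, and let every type die at rate one. A variable shifts to each of its two literals at rate one. At rate one, a literal is replaced by one particle for each clause that contains it.

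Start with $21d$ particles of every type and one extra particle of each variable type. Let $y$ have $21d$ particles of every type and one extra particle of each clause type. Then $m_j\ge21de^{-3}\ge d$. Also $xA\le3x$, so $\ell$ is bounded.

A satisfying assignment gives a path from $x$ to $y$: shift each extra particle to the true literal, split it, and kill the surplus. Conversely, on any path from $x$ to $y$, each variable type has exactly one event. The literal counts end unchanged, so at most one of the two literals of a variable ever splits. Each clause count increases, so each clause contains a literal that splits. Thus $p(y)>0$ exactly when the formula is satisfiable. A relative approximation decides this. ∎

### Part (b)

Assume that such an algorithm exists. We construct a test that contradicts Hypothesis F, choosing large constants $\Delta$, $M$ and $R$ in that order.

**The process.** Given a system, discard every equation containing a variable that occurs more than $\Delta$ times. Reject if more than $n$ equations are discarded. For large $\Delta$, this happens to a random system with probability at most $0.01$.

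Introduce a type $v_i$ for each variable, and types $w_c$ and $c$ for each remaining equation $c$. Start with one particle of each type $v_i$ and $w_c$. The rates are as follows.

- Type $v_i$ has an event at rate $R$. It then chooses a fair bit $z_i^*$ and is replaced by $z_i^*$ particles of each type $c$ whose equation contains $i$.
- Type $w_c$ has an event at rate $R$. It is then replaced by $W_c$ particles of type $c$, where $W_c$ has law $f_0(k)=\{1+(-1)^k/4\}/(2M)$ on $\{0,\dots,2M-1\}$.
- Type $c$ dies at rate $1/R$.

Condition (1) holds for a constant $K$. The means at times 1 and 2 are bounded, and hence so is $\ell$.

Call a family *perfect* if its founder has its event before time one and none of its offspring dies by then. As $R\to\infty$, the probability of imperfection tends to zero, uniformly over the choices $z_i^*$ and $W_c$. Let $\xi_i$ and $\zeta_c$ be the final populations of the families of $v_i$ and $w_c$. Let $f$ be the law of $\zeta_c$. Then $f(ke_c)\to f_0(k)$ as $R\to\infty$.

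**The test.** Simulate the process, but use the right-hand sides $b_c$ to choose the parities of the $W_c$. Draw $\lfloor W_c/2\rfloor$ uniformly. With probability $1/4$ make $W_c$ even, and otherwise set
$$W_c\equiv b_c+\sum_{i\in c}z_i^*\pmod2.$$
Let $Y$ be the final state, and put $Q=\prod_cf(\zeta_c)$. Run the assumed algorithm on $Y$, stopping it after 100 times its expected time bound. Accept if it returns a value at most $e^nQ$.

**Random systems.** If the $b_c$ are uniform, then the $W_c$ are independent of each other and of $z^*$, with law $f_0$. Hence $Y$ has exactly the law $p$.

Given $\xi=(\xi_i)$, the state $Y$ determines every $\zeta_c$, so $Q=p(Y\mid\xi)$. Thus $\mathrm E[p(Y)/Q]\le1$, and $p(Y)\le100Q$ with probability at least $0.99$. For large $n$, the test accepts with probability greater than $0.9$.

**Nearly satisfiable systems.** Fix an assignment $z^0$ satisfying $99\%$ of the equations, and suppose the system was not rejected at the first step. For each remaining equation, let
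$$g_c=\log\frac{1+(-1)^{W_c+\sum_{i\in c}(z_i^*-z_i^0)}/4}{1+(-1)^{W_c}/4},$$
so that $|g_c|\le\log(5/3)<0.52$.

If $z^0$ satisfies $c$, then $g_c$ can be nonzero only when $b_c+\sum_{i\in c}z_i^*$ is odd, which has probability $1/2$. In that case $g_c=\log(5/3)$ with probability $3/4$, and $g_c=-\log(5/3)$ otherwise. So $\mathrm Eg_c=\frac14\log(5/3)>0.127$.

At least $98n$ remaining equations are satisfied, and at most $n$ are not. Each $g_c$ is independent of all but $3\Delta$ of the others. Chebyshev's inequality gives $\sum_cg_c\ge11n$ with probability $1-o(1)$.

Call $c$ *irregular* if the family of $w_c$ is imperfect or $W_c\notin[4,2M-5]$. Call a variable *frozen* if its family is imperfect or it occurs in an irregular equation. For large $M$ and then large $R$, a given equation contains a frozen variable with probability at most $10^{-4}$. With probability at least $0.99$, at most $n$ equations do so.

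We now construct a second explanation of $Y$. Set $\xi_i^0=\xi_i$ for frozen variables. For the others, let $\xi_i^0$ be the perfect outcome with bit $z_i^0$. Define $\zeta^0_c$ so that the total is still $Y$. For irregular $c$ we have $\zeta_c^0=\zeta_c$. For regular $c$, the count changes by at most three and stays in the support of $f_0$.

For large $R$, the ratio $\log\{f(\zeta_c^0)/f(\zeta_c)\}$ is at least $g_c-0.01$ when $c$ contains no frozen variable. It is at least $g_c-1.05$ in every case. On the preceding events, therefore,
$$\prod_cf(\zeta_c^0)\ge e^{8n}Q.$$

Each perfect outcome of a variable has probability at least $1/3$. A variable's family has a bounded number of possible outcomes, so the expectation of $\mathbf 1\{\text{imperfect}\}\log\{1/\Pr(\xi_i)\}$ tends to zero as $R\to\infty$. By Markov's inequality, $\prod_i\Pr(\xi_i^0)\ge e^{-2n}$ with probability at least $0.99$. On all these events,
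$$p(Y)\ge\prod_i\Pr(\xi_i^0)\prod_cf(\zeta_c^0)\ge e^{6n}Q.$$

The assumed algorithm returns a wrong value with probability at most $0.01$ on *every* observation, typical or not. The test therefore accepts with probability at most $0.03+o(1)$. This contradicts Hypothesis F. ∎
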